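\documentclass[osajnl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Intensity-Independent Trapping and On-Demand Release of Optical Pulses
in Concatenated Bragg Gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A static Bragg-grating (BG) structure with uniform Kerr nonlinearity is shown
to trap all but an arbitrarily small fraction of an incident pulse throughout
an arbitrarily wide interval of input intensities. The grating and the pulse
shape are the same for the whole interval. The light can be held for a time
exponential in the grating length, and an arbitrarily weak second pulse
releases it into a fixed waveform at a freely chosen moment. The results are
proved for the full lossless coupled-mode equations. The construction is
asymptotic and requires widely separated scales.
\end{abstract}

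\maketitle

\noindent An optical buffer has to admit a pulse, hold it, and return it when
asked. A linear structure with fixed parameters provides only a preset delay,
subject to delay-bandwidth limits \cite{Miller}. Release on demand becomes
possible if a resonator is tuned from outside
\cite{Yanik,Tanaka,Tanabe,Chang}, for example by separate control pulses acting
through the Kerr effect \cite{Bustard,Compagnini}. A Kerr resonator can also
close itself, by tuning into a bound state in the continuum
\cite{Bulgakov,Lannebere}, and a weak probe can then empty it
\cite{Malyshev}. The energy of such a self-tuned state is set by the structure,
which rules out high efficiency over a broad range of inputs.

In Bragg gratings (BGs), slow light is carried by gap solitons
\cite{CJ,AW,Mok}, which may be halted by defects \cite{GSW} or by apodization
\cite{Mak}. Fu \textit{et al.} \cite{Fu} found numerically that a chirped BG,
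joined to a uniform one through a defect, traps pulses in an intensity interval
of relative width $33.2\%$. The largest and smallest trapped intensities thus
differ by a factor of about $1.4$. With an array of defects, different
intensities are trapped at different sites \cite{Fu2}. The simulated efficiency
of launching a slow pulse of one given intensity has been raised from about
$68\%$ \cite{RH} to $82.6\%$ \cite{AG}. In resonantly absorbing gratings,
release with an efficiency of up to $96\%$ was simulated, using a second pulse
as strong as the stored one \cite{Zhou}. None of these works combines nearly
complete capture and release with a wide intensity interval.

Such a combination faces conflicting demands. An efficiency independent of the
intensity suggests linear propagation, while a static structure can only be
opened and closed nonlinearly. Control light may reconcile the two. However, if
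it is counted as a part of the input, and is scaled along with it, it must be
much weaker than the signal, and its effect must not depend on its own
intensity.

The aim here is to prove that these demands can be met together. The structure
consists of a uniform mirror followed by a short, strong grating (the core) with
two defect modes. The wide signal mode lies in the bandgap of the mirror and has
very weak self-phase modulation. The narrow gate mode lies far outside that
bandgap. A weak chirped component of the input fills the gate mode by
autoresonance \cite{FF,Oden}, up to a level fixed by the chirp alone.
Cross-phase modulation then shifts the signal mode out of the bandgap, letting
the signal in. As the gate light leaks away, the signal mode returns to the
bandgap. A second chirped pulse reopens the structure.

With the group velocity scaled to $1$, the forward and backward waves obey the
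coupled-mode equations used in Ref. \cite{Fu},
\begin{equation}
\begin{split}
i(\partial_t+\partial_z)u+\delta u+\kappa v+\gamma(|u|^2+2|v|^2)u&=0,\\
i(\partial_t-\partial_z)v+\delta v+\bar\kappa u+\gamma(|v|^2+2|u|^2)v&=0.
\end{split}\label{cme}
\end{equation}
Here $\gamma>0$ is constant, $\delta(z)$ is real, and the complex coupling
$\kappa(z)$ includes the phase of the grating. The BG occupies $-L<z<\ell$ and
is initially empty. Light is injected only at $z=-L$, so $v(\ell,t)=0$. The
energy of a pulse $s$ is $\|s\|^2=\int|s|^2dt$.

The main result is as follows. \emph{Let $R>1$ and $0<\varepsilon<1$. There are
constants $C_1,C_2$ such that, for every sufficiently large $L$, there exist a
BG with $\ell<1$ and $\int|\kappa|dz\le C_1L$, a write pulse $s_W\ne0$, a read
pulse $s_R$, and a waveform $s_r$ of unit energy, all three vanishing for
$|t|>T=C_2L$, with the following properties. Let the input be}
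\begin{equation}
u(-L,t)=\sqrt I\,s_W(t)+s_R(t-t_r),\label{input}
\end{equation}
\emph{with any intensity factor $1\le I\le R$ and any reading time
$2T\le t_r\le\tau\equiv e^{L/2}$. Then:}

(i) \emph{For $T\le t\le t_r-T$, the energy inside the BG is at least
$(1-\varepsilon)I\|s_W\|^2$.}

(ii) \emph{The light is returned in the waveform $s_r$:}
\begin{equation}
\Big|\int\bar s_r(t-t_r)\,v(-L,t)\,dt\Big|^2\ge(1-\varepsilon)I\|s_W\|^2 .
\end{equation}

(iii) \emph{The read pulse is weak: $\|s_R\|^2\le\varepsilon\|s_W\|^2$.}

We first describe the grating, and then derive (i)--(iii) from four statements,
(A)--(D).

Set $u,v=(y_1\pm iy_2)/\sqrt2$, and choose $\kappa=-\delta-ik$ with real $k(z)$.
Equations (\ref{cme}) become $i\partial_ty=Hy-\mathcal N$, where $\mathcal N$ is
the Kerr term and
\begin{equation}
Hy=(y_2'+ky_2,\;-y_1'+ky_1-2\delta y_2).
\end{equation}
The Wronskian $[\chi,y]=\chi_1y_2-\chi_2y_1$ satisfies
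\begin{equation}
[\chi,y]'=\chi\cdot Hy-y\cdot H\chi.\label{wr}
\end{equation}
The core is derived from prescribed modes, in the spirit of Ref. \cite{GSW}. For
a large number $n$, define
\begin{gather}
S^2(x)=\sech x+\frac1n\int_{-\frac32\ln n}^{n^2}\sech(x-x')\,dx',\notag\\
k_c=S'/S,\qquad\delta_c=-(\tanh x+k_c)\tanh x .
\end{gather}
Substitution shows that the corresponding operator $H_c$ on the whole line has
eigenvalues $0$ and $1$, with normalized modes
\begin{equation}
\phi_0=\frac{(S,0)}{\sqrt{M_0}},\qquad
\phi_1=\frac{\sech x}{S\sqrt{M_1}}(-\tanh x,1).
\end{equation}
As $n\to\infty$, $M_0\sim\pi n$, $\int S^4dx=O(1)$, and $M_1\to3\pi/2$, the last
by dominated convergence, since $S^2\ge\sech x$.

No eigenvalue $\omega$ lies between $0$ and $1$. Indeed, $w=Sy_2$ obeys
$-(w'/S^2)'=\omega(\omega+2\delta_c)w/S^2$. At $\omega=1$ this equation has the
positive solution $\sech x$, which implies
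$\int w'^2/S^2\ge\int(1+2\delta_c)w^2/S^2$ for every localized mode. An
eigenvalue in $(0,1)$ would then give $\int w'^2/S^2<\omega\int w'^2/S^2$.

For $x\to\pm\infty$, $k_c\to\mp1/2$ and $\delta_c\to-1/2$ exponentially, and the
spatial exponents are $\pm[1/4-\omega(\omega-1)]^{1/2}$. Hence, for some
$\eta>0$, the spectrum of $H_c$ in $[-2\eta,1+2\eta]$ is $\{0,1\}$. For real
$\omega\notin[-\eta,1+\eta]$, the transfer matrix over a distance $x$ is at most
\begin{equation}
Ce^{(1/2-\sigma_0)x},\qquad0<\sigma_0<1/2,\label{growth}
\end{equation}
uniformly in $\omega$. This holds for the limiting constant coefficients, and
Gronwall's inequality extends it to their integrable perturbation.

The BG is built of three segments, with a small parameter $h$:
\begin{equation}
(k,\delta)=\begin{cases}(1,0),&-L<z<0,\\ (0,1/(2h)),&0<z<h,\\
h^{-1}(k_c(x),\delta_c(x)),&h<z<\ell.\end{cases}
\end{equation}
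They are the mirror, a matching segment, and the core. In the core,
$x=z/h-1-x_1$ runs from $-x_1$ to $x_2=(1+\sigma_0)x_1$, where $S^2(-x_1)=hM_0$.
Thus $x_1=\ln(1/h)+O(1)$. The modes $\varphi_j=h^{-1/2}\phi_j$ have frequencies
$j/h$, and $\varphi_0(h)=(1,0)$. Rescaling the fields, we set $\gamma=h$.

Projecting the Kerr term on these modes gives the self- and cross-modulation
coefficients
\begin{gather}
K_j=\tfrac32\int|\phi_j|^4dx,\notag\\
X=\int\big(|\phi_0|^2|\phi_1|^2+2(\phi_0\cdot\phi_1)^2\big)dx=\frac4{M_0M_1}.
\end{gather}
The purpose of the design is the hierarchy $K_0=O(n^{-2})$, $X\asymp n^{-1}$,
$K_1\asymp1$. We put
\begin{equation}
\Lambda=K_1/X\asymp n,\quad\mu=\Lambda^{-1/30},\quad E_0=\mu\Lambda^2,
\end{equation}
so that $\mu_1=K_0E_0$ and $\mu_2=XE_0/\Lambda$ are both $O(\mu)$.

Call a quantity \emph{negligible} if it is at most $e^{CL}h^\sigma$, where
$C,\sigma>0$ may depend on $n$, but not on $L,h,I,t_r$. We take $h=e^{-C_*L}$,
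with $C_*$ so large that the negligible terms below, even when multiplied by
$\tau$, vanish as $L\to\infty$. Then $\ell\to0$ and $\int|\kappa|dz=O(L)$, as
required. The number $n$ is fixed before $L$, and $o(1)$ refers to $L\to\infty$.

The input will consist of a signal $\sqrt{E_0}\,s(t)$, with $s$ bounded in $H^1$,
and two gate pulses with carrier frequency $1/h$ and fixed, piecewise smooth
envelopes.

(A) \emph{For $t\le2\tau$, the mode amplitudes are, up to negligible errors and
a carrier phase, $\sqrt{E_0}\,a$ and $q/\sqrt X$, where}
\begin{align}
\dot q&\simeq-\tfrac g2q+i\Lambda(|q|^2+\mu_2|a|^2)q+J,\label{gate}\\
f&\simeq(|q|^2+\mu_1|a|^2)a,\label{force}\\
i\dot a&=-y_2(0,t)-f,\qquad y_1(0,t)=a.\label{lump}
\end{align}
\emph{Here $\simeq$ omits negligible terms, and $y$ solves the linear equations
in the mirror with input $s$. The drive $J$ is the gate envelope, delayed by $L$
and multiplied by $\sqrt{gX}$ and a known phase factor. The rate $g$ tends to
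some $g_\infty>0$ as $n\to\infty$. Overlaps of the reflected wave with
$H^1$-bounded waveforms supported in $t\le2\tau$ are also reproduced up to
negligible errors.}

Before proving (A), we solve the linear problem (\ref{lump}). Let
$\hat a(\zeta)=\int e^{i\zeta t}a\,dt$, $\lambda=\sqrt{1-\zeta^2}$,
$\mathsf c=\cosh\lambda L$, and $\mathsf s=\lambda^{-1}\sinh\lambda L$. The
transfer matrix of the mirror gives
\begin{gather}
\sqrt2\,\hat s=D\hat a-Q\hat f,\qquad
Q=\zeta\mathsf s+i(\mathsf c+\mathsf s),\notag\\
D=\mathsf c-(1+\zeta^2)\mathsf s-i\zeta(\mathsf c+2\mathsf s).\label{DQ}
\end{gather}
For real $\zeta=\omega$, the reflected wave obeys
$\sqrt2\,\hat s_{\rm out}=\bar D\hat a-\bar Q\hat f$, and
$\mathrm{Im}(Q\bar D)=\mathsf c^2-\lambda^2\mathsf s^2=1$. For
$\mathrm{Im}\,\zeta>0$, the energy balance gives $|D|^2\ge4\,\mathrm{Im}\,\zeta$
and $\mathrm{Im}\,G>0$, where $G=Q/D$. Also, $\zeta G\to-1$ at infinity.
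Therefore $G=\int dm/(\omega-\zeta)$, with the probability measure
$dm=d\omega/(\pi|D|^2)$, and (\ref{lump}) is equivalent to
\begin{equation}
i\partial_t\Psi=\omega\Psi-f,\qquad a=\int\Psi(\omega,t)\,dm.\label{spec}
\end{equation}
The function $e^{i\omega t}\Psi$ equals $\bar D\hat s/\sqrt2$ before $f$ acts, and
$D\hat s_{\rm out}/\sqrt2$ afterwards. Both correspondences preserve the norm,
taken in $L^2(dm)$ for $\Psi$.

Uniformly in $L$, we have
\begin{equation}
|D(\omega)|\ge|\omega|/C,\qquad|\zeta G(\zeta)|\le C
\quad(\mathrm{Im}\,\zeta\ge0).\label{unif}
\end{equation}
For $|\omega|\le1$ this follows from $|D|\ge|\omega|(\mathsf c+2\mathsf s)$. For
$|\omega|\ge1$, the real and imaginary parts of $D$ give
$|\mathsf s|\le2|D|/\omega^2$ and $|\mathsf c|\le5|D|/|\omega|$. Inserting these
in $Q$ and in $\mathsf c^2-\lambda^2\mathsf s^2=1$ yields both bounds. The maximum
principle extends the second one off the axis.

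Let $Z$ be the $m$-measure of $|\omega|\le1/2$, and let $\Phi$ be the normalized
indicator of this interval. It represents the stored state. Since
$|D|\ge|\omega|\mathsf c$ there, $\|\omega\Phi\|\le Ce^{-\sqrt3L/2}$. Let
$b=\langle\Phi,\Psi\rangle$, and let $W$ be the part of $\Psi$ in $|\omega|>1/2$.
Then
\begin{gather}
i\dot b=-\sqrt Zf+O(e^{-\sqrt3L/2}),\quad i\partial_tW=\omega W-f,\notag\\
a=\sqrt Z\,b+\int W\,dm.\label{bW}
\end{gather}
By (\ref{force}), $\mathrm{Im}(\bar af)$ is negligible. Hence $\|\Psi\|^2$ and
$|b|^2+\|W\|^2$ change by $o(1)$ up to $t=2\tau$, and $|a|\le\|\Psi\|$ is bounded.

We now prove (A). In this proof, time norms carry the weight $e^{-t/\tau}$,
transforms are taken at $\zeta=\omega+i/\tau$ and measured in $L^2(d\omega)$, and
\emph{moderate} means at most $e^{CL}|\ln h|^C$. Equations (\ref{cme}) give
\begin{equation}
(\partial_t+\partial_z)|u|^2=-(\partial_t-\partial_z)|v|^2
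=-2\,\mathrm{Im}(\kappa\bar uv).\label{bal}
\end{equation}
The stored energy and the outgoing energies are thus at most the input energy
$E_{\rm in}$. So is the flux $2\int|v|^2dz$ through a forward characteristic,
along which $|u|$ grows at a rate of at most $|\kappa v|$. The same holds with
$u$ and $v$ interchanged. By the Cauchy--Schwarz inequality,
$\sup|y|^2\le C+CE_{\rm in}\int|\kappa|^2dz$. The solution is therefore global,
and $h\sup|y|^2$ and $\|\mathcal N\|_{L^2_z}$ are moderate. Integrating
(\ref{bal}) over $t$, and applying Gronwall's inequality in $z$, gives
\begin{equation}
\|y(z,\cdot)\|^2\le CE_{\rm in}
\exp\Big(2\int_{-L}^z(|\kappa|+\tau^{-1})\,dz'\Big).\label{side}
\end{equation}
Thus the fields at $z=0$ and $z=h$ are moderate, as is the outgoing field at
$z=\ell$.

Let $a_j=\int_h^\ell\varphi_j\cdot y\,dz$. Since
$\varphi_j(\ell)=O(h^{\sigma_0/2})$, Eq. (\ref{wr}) gives
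\begin{equation}
i\dot a_j\simeq(j/h)a_j-[\varphi_j,y](h)
-\int_h^\ell\varphi_j\cdot\mathcal N\,dz.\label{proj}
\end{equation}
In particular, the envelopes $a_je^{ijt/h}$ have moderate $H^1$ norms.

In the core, put $Y(x)=\sqrt h\,\hat y$. Up to moderate factors,
$(H_c-h\omega)Y$ is of size $h$, and the end values of $Y$ are of size $\sqrt h$.
If $h\omega\notin[-\eta,1+\eta]$, integrate from both ends to $x=0$. By
(\ref{growth}), $Y$ is negligible, because $(1/2-\sigma_0)(1+\sigma_0)<1/2$.
Otherwise, continue $Y$ linearly to zero over a unit distance at each end. The
spectral theorem then places $Y$ at a negligible distance from the span of
$\phi_0$ and $\phi_1$. Hence $y\simeq a_0\varphi_0+a_1\varphi_1$ in $L^2$ of the
core. As $h\sup|y|^2$ is moderate, this may be substituted in $\mathcal N$ in
(\ref{proj}). The result consists of the terms with coefficients $K_j$ and $X$,
and of terms whose carriers differ from $j/h$ by nonzero multiples of $1/h$.

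Consider the band $|\omega-j/h|\le h^{-1/4}$. The terms with other carriers, the
other amplitude, and the other part of the input are all negligible in it, by
the regularity of their envelopes. So is the Kerr term outside the core, since
$\int|\mathcal N|dz$ is $\sqrt h$ times a moderate quantity at every time.

To find the boundary condition, let $\chi_j$ be a real solution of
$H_c\chi_j=j\chi_j$ with $[\chi_j,\phi_j]=1$. As $x\to-\infty$, it is a multiple
of $e^{-x/2}\mathbf e_j$, with exponentially small relative error, where
$\mathbf e_0=(1,-1)$ and $\mathbf e_1=(0,1)$. Its norm on $(-x_1,0)$ is
$O(h^{-1/2})$, while $(H_c-j)Y$ is of size $h^{3/4}$ in the band. By (\ref{wr}),
$[\chi_j,Y]$ varies negligibly on $(-x_1,0)$. Its average over $(-1,0)$ is
$\simeq\hat a_j$. Evaluating it at $-x_1$, we obtain
\begin{equation}
[\mathbf e_j,\hat y(h)-\hat a_j\varphi_j(h)]\simeq0.\label{bc}
\end{equation}

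For $j=0$, the matching segment gives $\hat y(h)\simeq(\hat y_1-\hat y_2,\hat
y_2)|_{z=0}$, and Eqs. (\ref{proj}) and (\ref{bc}) become (\ref{lump}). For
$j=1$, the mirror is transparent up to $O(hL)$, and the matching segment acts as
a fixed real unimodular matrix. Thus $\hat y(0)\simeq\hat a_1\mathbf p+\beta\mathbf
e$, where $\mathbf p$ is the image of $\varphi_1(h)$, and the real unit vector
$\mathbf e$ is parallel to the image of $\mathbf e_1$. Expressing $\beta$ through
the incident wave in (\ref{proj}) gives the decay rate $g=2[\mathbf p,\mathbf
e]^2$, an input coupling of modulus $\sqrt g$, and a frequency shift, which we
absorb in the carrier. For $x\to-\infty$, $S^2\sim A\sech x$ with
$A\sim\sqrt n$. Hence $\varphi_1(h)\simeq(M_0/A^2M_1)^{1/2}(1,1)$, which tends to
$\sqrt{2/3}\,(1,1)$ as $n\to\infty$, and $g_\infty>0$.

Finally, define $a$ and $q$ as the exact responses of these linear problems to
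the inputs and to the true $K_j$ and $X$ terms. In the bands they differ
negligibly from the true amplitudes, since $|D|^2\ge4/\tau$. Outside the bands
both are negligible, because their $H^1$ norms are moderate. The inequality
$\sup|w|^2\le2\|w\|\|\dot w\|$ makes the differences uniformly negligible, which
gives (\ref{gate}) and (\ref{force}). The reflected waves agree in the signal
band, and an $H^1$-bounded waveform is negligible outside it. This proves (A).

Next, we specify the gate pulse. With $t_0=\Lambda^{-2/3}$,
$F=\sqrt I\,\Lambda^{4/5}$, and a constant $P_0$ chosen below, let
\begin{equation}
J=-iF\exp\big(i\Lambda t^2/2t_0\big),\qquad-t_0<t<P_0t_0.\label{chirp}
\end{equation}
During the preceding interval of length $\pi/\Lambda$, $J$ is half of this
expression, a known way of suppressing transients \cite{Smith}. At other times
$J=0$. The energy of this pulse is
\begin{equation}
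\frac{\|J\|^2}{gX}=O(\Lambda^{29/15})=O(\mu E_0).\label{cost}
\end{equation}

(B) \emph{Suppose $q=o(1)$ when the gate pulse begins. As $L\to\infty$ and then
$n\to\infty$, $|q|^2$ tends in $L^1$ and $L^2$, until the next gate pulse, to}
\begin{equation}
P(t)=P_0e^{-g_\infty t}\ \ (t>0),\qquad P(t)=0\ \ (t<0),
\end{equation}
\emph{uniformly for $1\le I\le R$ and for signals of bounded energy.}

It suffices to argue while $|q|^2\le4(P_0+1)$, as the estimates will exclude
reaching this bound. By (\ref{spec}), (\ref{unif}) and Plancherel's theorem,
$\dot a$ is bounded in $L^2$ during the pulse, so $|a|^2$ departs from its
initial value $|a_*|^2$ by $O(\sqrt{t_0})$. In the frame following the chirp,
\begin{equation}
\dot q\simeq-\tfrac g2q+i\Lambda(|q|^2-\nu)q-iF+i\Delta(t)q,
\end{equation}
where $\nu=t/t_0-\mu_2|a_*|^2$, and $\Delta$ is real, with
$\int|\Delta|dt=O(\Lambda\mu t_0^{3/2})=O(\mu)$.

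We use a Lyapunov function, as is customary for autoresonance \cite{Kiselev}.
Let $r(t)>0$ solve $\Lambda(r^2-\nu)r=F$. Put $d=|q|^2-r^2$, $\rho=|q-r|^2$,
$\theta=\arg q$, and
\begin{equation}
\mathcal E=\frac{\Lambda d^2}{2Fr}+\frac\rho{r^2},\qquad B=\frac{2\dot r+gr}F.
\end{equation}
During the half-strength interval, $\dot q\simeq i\Lambda(1+O(\mu))q-iF/2$. At
its end, both $q$ and $r$ equal $(F/\Lambda)(1+O(\mu))$, so
$\mathcal E=O(\mu^2)$. Afterwards, apart from $\Delta$ and negligible terms,
\begin{align*}
\dot q&=-gq/2+i\Lambda dq+i(F/r)(q-r),\\
\dot\theta&=\Lambda d+F(d+\rho)/(2r|q|^2).
\end{align*}
Differentiation yields
\begin{multline}
\dot{\mathcal E}+B\dot\theta=-\Big(g+\frac{\dot r}{2r}\Big)\frac{\Lambda d^2}{Fr}\\
-\Big(g+\frac{2\dot r}r\Big)\frac{d(d+\rho)}{2r^2|q|^2}.\label{lyap}
\end{multline}
Here $\dot r=r^2/[t_0(2r^3+F/\Lambda)]$ is positive and has a single maximum as a
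function of $r$. Hence the supremum and the total variation of $B$ are
$O(\Lambda^{1/3}F^{-4/3}/t_0)=O(\mu^2)$.

While $\mathcal E\le1/4$, we have $|q|\ge r/2$ and $|\theta|\le\pi/6$. Since
$-d(d+\rho)\le\rho^2/4$, the right side of (\ref{lyap}) is at most
$(g/2+\dot r/r)\mathcal E^2$. The term $i\Delta q$ only rotates $q$, and adds
$O(|\Delta|)$. Integrating $B\dot\theta$ by parts, we find
\begin{equation}
\mathcal E(t)\le C\mu+C\ln\Lambda\,\sup_{t'\le t}\mathcal E^2(t').
\end{equation}
As $\mu\ln\Lambda\to0$, continuity gives $\mathcal E=O(\mu)$ throughout. The pulse
thus ends with $|q|^2=P_0+O(\sqrt\mu)$, whatever $I$ is. After that,
(\ref{gate}) gives $d|q|^2/dt\simeq-g|q|^2$, whatever the signal does. This proves
(B).

The next statement says that the shift $P(t)$ empties the stored state. Define
$t_1$ by $P(t_1)=\varepsilon$. Let $U$ be the unitary propagator of (\ref{spec})
from $0$ to $t_1$, with $f=Pa$.

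(C) \emph{There is a $P_0$, independent of $n$ and $L$, such that
$|\langle\Phi,U\Phi\rangle|\le\varepsilon$ for all large $L$.}

As $L\to\infty$, $G\to-[\zeta+(1-\lambda)/\zeta]^{-1}$ in the upper half-plane,
with $\mathrm{Re}\,\lambda>0$. Hence $m$ converges weakly, $Z\to2/3$, and the
kernel $\int e^{-i\omega t}dm$ of the Volterra equation for $a$ converges
uniformly on bounded intervals. The Laplace transform of $J_1(t)/t$, with $J_1$
the Bessel function, is $\sqrt{p^2+1}-p$. The limit problem with $\Psi(0)=\Phi$
is therefore
\begin{equation}
\dot a=(iP-1)a+\mathcal K*a,\quad b=\sqrt Z\,(a+\mathcal K_1*a),\label{volt}
\end{equation}
with $a=\sqrt Z$ for $t<0$. The causal kernels are
$\mathcal K(t)=\int_t^\infty J_1(t')dt'/t'$ and
$\mathcal K_1(t)=\int_t^\infty\mathcal K\,dt'$. The functions $\mathcal K$,
$\dot{\mathcal K}$ and $\mathcal K_1$ are $O(t^{-3/2})$, hence integrable, and
$|a|\le1$.

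Shift $t_1$ to the origin and let $P_0\to\infty$. By the Arzel\`a--Ascoli
theorem, every sequence of solutions has a subsequence converging to a bounded
solution on the whole time axis, with $P=\varepsilon e^{-g_\infty t}$. It obeys
\[
a(t)=\int_{-\infty}^te^{\int_{t'}^t(iP-1)dt''}(\mathcal K*a)(t')\,dt'.
\]
One integration by parts gives $|a(t)|\le CP(t)^{-1}\sup_{t'\le t}|a(t')|$. So $a$
vanishes at all sufficiently early times, and then everywhere, by uniqueness.
Dominated convergence in (\ref{volt}) gives $b(t_1)\to0$, which proves (C).

We now fix $P_0$, and obtain the signal by running the evolution backward, as in
optimal photon storage \cite{Gorshkov}. Let $\Psi_w$ and $\Psi_r$ be the parts of
$U^{-1}\Phi$ and $e^{i\omega t_1}U\Phi$ in $|\omega|>1/2$. By (C) and the
conservation of $|b|^2+\|W\|^2$, their norms are $1+O(\varepsilon)$. Each has the
form $\pm i\int_0^{t_1}e^{i\omega t}Pa\,dt$, so it is bounded, along with its
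$\omega$-derivative, uniformly in $L$.

The density of $m$ is $O(\omega^{-2})$, and it tends to zero for $1/2<|\omega|<1$.
Hence a smooth cutoff $\Theta(\omega)$, compactly supported in $|\omega|>1$ and
independent of $L$, can be chosen to change $\Psi_{w,r}$ by less than
$\varepsilon$. Define
\begin{equation}
\hat s_w=\sqrt2\,\Theta\Psi_w/\bar D,\qquad\hat s_r=\sqrt2\,\Theta\Psi_r/D.
\end{equation}
On the support of $\Theta$, $\partial_\omega D=O(L)$, so $\|t\,s_{w,r}\|=O(L)$. For
large $C_2$, we can therefore cut both pulses off smoothly within $|t|\le T$,
and normalize them, at the cost of a further error $O(\varepsilon)$. They remain
bounded in $H^1$. The read pulse $s_R$ is the gate pulse (\ref{chirp}) with $I=1$,
and the write pulse is
\begin{equation}
s_W=\sqrt{E_0}\,s_w+s_R.
\end{equation}

It remains to control the self-phase modulation. Although $\mu$ is small, the
accumulated phase, of order up to $\mu\tau$, is not.

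(D) \emph{Suppose $f=\mu_1|a|^2a+f_1$ on an interval $[t',t'']\subset[-T,2\tau]$.
For small $\mu$ and all $t$ in this interval,}
\begin{equation}
\|W(t)-e^{-i\omega(t-t')}W(t')\|\le C(\mu+\|f_1\|)+o(1),\label{free}
\end{equation}
\emph{where $\|f_1\|$ is the $L^2$ norm on the interval, and $C$ depends only on
$R$.}

We subtract the instantaneous nonlinear mode and use smoothing estimates,
following the method of Refs. \cite{Kato,GNT}. Let
\[
G_j(\zeta)=\int_{|\omega|>1/2}\frac{\omega^{-j}\,dm}{\omega-\zeta}.
\]
Then $|G_j|\le C4^j$ on the line $\mathrm{Im}\,\zeta=1/\tau$. This is immediate
for $|\mathrm{Re}\,\zeta|\le1/4$. Elsewhere it follows from (\ref{unif}), the
bound $|G-G_0|\le(1+\tau\|\omega\Phi\|)/|\zeta|$, and the recursion
$G_{j+1}=[G_j(\zeta)-G_j(0)]/\zeta$.

By the implicit function theorem, the equations
\[
f_0=-\frac{\Omega b}{\sqrt Z}=\mu_1|\alpha|^2\alpha,\qquad
\alpha=\sqrt Z\,b+G_0(\Omega)f_0
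\]
define a real frequency $\Omega(|b|^2)$, which is $O(\mu)$ along with its
derivative. Write $W=f_0/(\omega-\Omega)+V$, $w=\int V\,dm=a-\alpha$, and
$\xi=f-f_0$. Then
\begin{equation}
|\xi|\le C\mu|w|+|f_1|,\label{xi}
\end{equation}
and (\ref{bW}) gives
\begin{equation}
i\partial_tV=\omega V-\xi-\frac{i\dot f_0-\Omega f_0}{\omega-\Omega}
-\frac{i\dot\Omega f_0}{(\omega-\Omega)^2}.\label{V}
\end{equation}
Let $\Xi=|\xi|+e^{-\sqrt3L/2}$. Since $i\dot b=\Omega b+O(\Xi)$, both $\dot\Omega$
and $i\dot f_0-\Omega f_0$ are $O(\mu\Xi)$. Expanded in $\Omega/\omega$, the source
in (\ref{V}) is $\sum_{j\ge0}\xi_j(t)\omega^{-j}$, with $|\xi_j|\le(C\mu)^j\Xi$.

The response of $w$ to $\xi_j$ has the transfer function $G_j$, and the density
of $m$ is bounded for $|\omega|>1/2$. The weight $e^{-t/\tau}$ is comparable to $1$
on the interval. Plancherel's theorem therefore gives
\begin{gather*}
\|w\|\le C\|V(t')\|+C\|\Xi\|,\\
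\|V(t)-e^{-i\omega(t-t')}V(t')\|\le C\|\Xi\|.
\end{gather*}
The first bound and (\ref{xi}) imply $\|\Xi\|\le C(\mu+\|f_1\|)+o(1)$. The second
then proves (D), as $f_0=O(\mu)$.

We can now follow the input (\ref{input}) through the whole cycle. Take $n$ so
large that $\mu$, the gate's share of the energy in (\ref{cost}), and the errors
in (B) are all below $\varepsilon^2/(1+t_1)$. Then take $L$ large. The constants in
$O(\varepsilon)$ below depend only on $R$.

At $t=-T$, $b=O(\varepsilon)$ and $W=\sqrt I\,e^{i\omega T}\Psi_w+O(\varepsilon)$.
By (D) and the conservation law, $(b,W)$ at $t=0$ is within $O(\varepsilon)$ of
the corresponding components of $\sqrt I\,U^{-1}\Phi$. On $[0,t_1]$, (B) gives
$\int|f-Pa|dt=O(\varepsilon)$. Duhamel's formula then yields
\[
b(t_1)=\sqrt I+O(\varepsilon),\qquad\|W(t_1)\|=O(\varepsilon).
\]
On $[t_1,t_r]$, (B) gives $\|f_1\|=O(\varepsilon)$. By (D), $\|W(t_r)\|=O(\varepsilon)$,
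and so $|b(t_r)|^2=I+O(\varepsilon)$. By this time the light of the first gate
pulse has decayed to $o(1)$, so (B) applies to the read pulse. Using Duhamel's
formula and (D) once more, we find, at $t=t_r+T$,
\begin{equation}
e^{i\omega t}W=b(t_r)\,e^{i\omega t_r}\Psi_r+O(\varepsilon).
\end{equation}

By causality, switching $f$ off at this time does not alter the earlier output.
The correspondence stated after (\ref{spec}) shows that the overlap of the output
with $s_r(t-t_r)$ is $b(t_r)+O(\varepsilon)$. By (A), the squared overlap for Eqs.
(\ref{cme}) is $IE_0(1+O(\varepsilon))$, while $\|s_W\|^2=E_0(1+O(\varepsilon))$.
Replacing $\varepsilon$ by a small multiple of it proves (ii), and (\ref{cost})
gives (iii). All the energy emitted for $|t-t_r|\le T$, except at most
$\|s_R\|^2$, was in the BG at $t=t_r-T$. The stored energy cannot increase on
$[T,t_r-T]$, so (i) follows too.

The exponential storage time is the best possible, apart from the constant in
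the exponent. Indeed, (\ref{side}) holds for any BG, and letting $\tau\to\infty$ in
it bounds the time integral of the stored energy by
$C(L+\ell)E_{\rm in}\exp(2\int|\kappa|dz)$.

These results establish what Eqs. (\ref{cme}) allow, and are not yet a device
design. The write pulse is specially shaped and has two carrier frequencies,
and the stored state is a weakly nonlinear defect mode. The error bounds
decrease only as a small power of $n$, and the coupling contrast $1/h$ used in the
proof is exponential in $L$. If the core coupling is kept at a realistic value,
the grating and the pulses become far longer than the $1.5$ cm and $16$ ps of Ref.
\cite{Fu}. Linear loss and two-photon absorption are not included, and no
simulations at moderate parameters have been performed.

In conclusion, the lossless coupled-mode equations impose no trade-off between
the trapping efficiency and the width of the trapping interval. A three-segment
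BG can store and return a fraction of the input arbitrarily close to one, for
intensities spanning any prescribed ratio, compared with the ratio of about $1.4$
reported in Ref. \cite{Fu}. The light is released on demand by an arbitrarily
weak pulse, after a delay that may be exponentially longer than the pulse
itself. This is achieved by assigning the nonlinear switching to a weak
component of the input, whose effect is fixed by its chirp.

\end{document}
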